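\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NCH}{NCH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Chow ring of crepant resolutions of finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any projective crepant resolution of the quotient of a complex abelian variety by any finite group. We prove that the map from the Chow ring of each power of $X$ to its numerical quotient has a multiplicative section containing the Chern classes, and that $X$ has a multiplicative Chow--K\"unneth decomposition. When $X$ is Calabi--Yau, all zero-cycles obtained by intersecting cycles of positive codimension are proportional. Laterveer and Vial had proved these statements for the Cynk--Hulek varieties. The first two come from a general theorem on resolutions of global quotients, which covers the Schreieder varieties as well. The result does not extend to birational models: the Klein quartic gives a Calabi--Yau threefold of the above kind for which a single flop destroys both the section and the decomposition.
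\end{abstract}
\maketitle

\section*{Introduction}

Kummer's construction of K3 surfaces makes sense in every dimension. One takes a complex abelian variety $A$ of dimension $n$, a finite group $G$ of automorphisms of the variety $A$, and a projective resolution of singularities
\[\xymatrix{ & A\ar[d]\\ X\ar[r]^-f & \bar X:=A/G.}\]
Examples with $f$ crepant include the generalized Kummer varieties and the Calabi--Yau varieties of \cite{AW,Bu,CH,OgS}. Here a \emph{Calabi--Yau variety} is simply connected, with trivial canonical bundle and $h^{s,0}=0$ for $0<s<n$.

We work over $\C$. Chow groups have rational coefficients, and $\overline{\CH}{}^*$ is the Chow ring modulo numerical equivalence. Let $R^*(X)\subseteq\CH^*(X)$ be the subalgebra generated by divisors, Chern classes, and products of two cycles of positive codimension.

Laterveer and Vial \cite[Theorems 4.1 and 4.2]{LV} considered the resolutions built by Cynk and Hulek, where $A$ is a product of elliptic curves and $G$ is $\ZZ_2^{n-1}$ or $\ZZ_3^{n-1}$, and similar varieties built by Schreieder \cite{Sch} from hyperelliptic curves. They showed that $\CH^*(X^m)\to\overline{\CH}{}^*(X^m)$ has a section containing the Chern classes, that $X$ has a multiplicative Chow--K\"unneth decomposition, and that $R^*(X)$ injects into $\overline{\CH}{}^*(X)$. We remove the restrictions on $A$, on $G$ and on the crepant resolution.

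\begin{intro}[Theorem \ref{t:ab}]
Let $G$ be a finite group acting on an abelian variety $A$ of dimension $n\ge2$, and let $X\to A/G$ be a projective crepant resolution.
\begin{enumerate}[(i)]
\item For every $m\ge1$, the algebra epimorphism $\CH^*(X^m)\to\overline{\CH}{}^*(X^m)$ has a section whose image contains the Chern classes. Moreover $X$ has a self-dual multiplicative Chow--K\"unneth decomposition.
\item $R^*(X)$ injects into $\overline{\CH}{}^*(X)$ if and only if $H^k(X,\QQ)$ is spanned by algebraic classes for all $k\ne n$.
\item If $X$ is Calabi--Yau, then the subalgebra generated by divisors and Chern classes injects into $\overline{\CH}{}^*(X)$, and $\dim R^n(X)=1$.
\end{enumerate}
Whether or not $A/G$ has a crepant resolution, it has a projective resolution satisfying (i) and (ii).
\end{intro}

The condition in (ii) is automatic for Calabi--Yau threefolds. Part (iii) confirms, for all Calabi--Yau varieties obtained in this way, the expectation of \cite{LV} that $R^n(X)$ has rank one.

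Behind (i) is a general principle: a crepant resolution inherits the splitting of the Chow ring from the orbifold. We state it using the condition $(\star)$ of Fu and Vial \cite{FV}, which implies the conclusions of (i). For a pair $(M,G)$, the conditions below are imposed compatibly on all fixed loci (Definition \ref{d:pair}).

\begin{intro}[Theorem \ref{t:main}]
Let a finite group $G$ act on a smooth projective variety $M$, and let $X\to M/G$ be a projective crepant resolution, or more generally an admissible resolution (Definition \ref{d:adm}). If $(M,G)$ satisfies $(\star)$, so does $X$. If $(M,G)$ has a multiplicative Chow--K\"unneth decomposition, so does $X$.
\end{intro}

Admissible resolutions always exist, and Schreieder's resolutions are admissible. Thus all cases of \cite[Theorems 4.1 and 4.2]{LV} are included.

Birational hyperk\"ahler varieties have isomorphic Chow rings \cite{Ri}, so one might hope that Theorem 1 holds for every Calabi--Yau variety birational to $A/G$. It does not.

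\begin{intro}[Theorem \ref{t:flop}]
Let $J$ be the Jacobian of the Klein quartic. There is a projective Calabi--Yau threefold $X^+$, obtained from a crepant resolution of $J/\ZZ_7$ by flopping one curve, on which a quadratic polynomial in divisors is homologically trivial but not algebraically trivial.
\end{intro}

So Beauville's weak splitting property \cite{Be} is not a birational invariant of Calabi--Yau threefolds. That it fails for some Calabi--Yau threefolds is already shown in \cite{Be}.

Besides \cite{LV}, the closest earlier results concern Hilbert schemes of points and generalized Kummer varieties \cite{Vi1,FTV,FV}. Xu \cite{Xu} has recently given another approach to the Chow--K\"unneth decomposition of the Cynk--Hulek varieties. These arguments use either an explicit sequence of blow-ups and cyclic covers or the semismallness of the resolution. Neither is available in general.

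We use instead that the local symmetries of the orbifold lift to $X$. Cycles built from invariant data are stable under intersection, and on the fixed loci they reduce to Chern classes (Section \ref{s:motive}). This is close in spirit to Voisin's universally defined cycles \cite{Vo2}, and our presentation of such cycles is modelled on Kresch's Chow groups of stacks \cite{Kr}. We also need a K\"unneth formula for the fibres of $f$. It is proved in Section \ref{s:fibres} by a $K$-theoretic form of the window method of \cite{HL,BFK}.

\section{The varieties}\label{s:var}

\subsection{Strata and charts}
Let a finite group $G$ act faithfully on a smooth connected quasi-projective variety $M$ of dimension $n$, and put $\bar X=M/G$. Fibres and fibre products carry their reduced structure unless we say otherwise.

Let $\BB$ be the set of connected components of the fixed loci $M^K$, for all subgroups $K\subseteq G$. For $B\in\BB$, let $K_B$ be its pointwise stabilizer and $B^\circ\subseteq B$ the open set of points with stabilizer $K_B$. The strata $B^\circ$ partition $M$, and $B\smallsetminus B^\circ$ is a union of smaller members of $\BB$. Write
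\[T_M|_B=\bigoplus_\rho\rho\otimes N_{B,\rho},\]
where $\rho$ runs over the irreducible representations of $K_B$. Let $V_B$ be the representation of $K_B$ on a fibre of this bundle.

A \emph{chart} at $m\in B$ is a germ of $K_B$-equivariant biholomorphism $(V_B,0)\to(M,m)$. The $k$-jets of charts form an algebraic principal bundle $P_B\to B$ under the group $\Gamma_B$ of $k$-jets of equivariant automorphisms of $(V_B,0)$. The integer $k$ is always taken large enough, and is omitted from the notation. We put $P_B^\circ=P_B|_{B^\circ}$.

The group $\Gamma=\Gamma_B$ is an extension of $\prod_\rho\GL(\operatorname{rk}N_{B,\rho})$ by a unipotent group. So it is connected, its principal bundles are Zariski locally trivial, and the image of the characteristic map $\CH^*_\Gamma\to\CH^*(B)$ is generated by the Chern classes of the $N_{B,\rho}$. For every $\Gamma$-scheme $Z$ we have \cite[\S6]{Br}
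\begin{equation}\label{e:forget}
\CH_*(Z)=\CH_*^\Gamma(Z)\big/\CH^{>0}_\Gamma\cdot\CH^\Gamma_*(Z).
\end{equation}

\subsection{Admissible resolutions}
A scheme $Z$ has the \emph{K\"unneth property} if $\CH_*(Z)\otimes\CH_*(T)\to\CH_*(Z\times T)$ is onto for every scheme $T$ of finite type. This property passes to open subsets, products, affine and projective bundles, and images of proper surjections. A stratified scheme has it if its strata do. By \eqref{e:forget} and Nakayama's lemma, the total space of a principal $\Gamma_B$-bundle has it if and only if the base does.

\begin{definition}\label{d:adm}
A projective resolution $f\colon X\to\bar X$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every $G$-invariant holomorphic vector field on a $G$-stable analytic open set $U\subseteq M$ lifts to $f^{-1}(U/G)$;
\item[(A2)] the fibres of $f$ have the K\"unneth property.
\end{enumerate}
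It is \emph{crepant} if $\omega_{\bar X}$ is invertible and $f^*\omega_{\bar X}=\omega_X$.
\end{definition}

\begin{lemma}\label{l:A1}
Crepant resolutions satisfy (A1).
\end{lemma}
\begin{proof}
Let $\theta$ be the induced derivation on $U/G$, and $\Omega$ a local generator of $\omega_{\bar X}$. A holomorphic form on the smooth locus of a quotient singularity extends to any resolution \cite[Lemma 1.11]{St}. Apply this to the contraction of $\Omega$ with $\theta$. Since $f^*\Omega$ vanishes nowhere, $\theta$ extends too.
\end{proof}

\subsection{Local models}
As $\bar X$ is $\QQ$-factorial, a projective resolution $X$ is the blow-up of an ideal $I=f_*\OO_X(-E)$, for a suitable effective exceptional divisor $E$.

\begin{lemma}\label{l:model}
Assume (A1), and let $B\in\BB$, $K=K_B$, $V=V_B$. There is a homogeneous ideal $I_B\subseteq\C[V]^K$, invariant under translation by $V^K$, such that every chart at a point of $B^\circ$ identifies $I$ with $I_B$. The blow-up $Y_B$ of $I_B$ is a resolution of $V/K$, crepant if $f$ is. If $F_B$ is its central fibre, then $\Gamma_B$ acts algebraically on $F_B$ and on $T_{Y_B}|_{F_B}$, and the charts induce algebraic isomorphisms
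\[P^\circ_B\times^{\Gamma_B}F_B\cong X\times_{\bar X}B^\circ,\qquad
P^\circ_B\times^{\Gamma_B}T_{Y_B}|_{F_B}\cong T_X\times_{\bar X}B^\circ.\]
\end{lemma}
\begin{proof}
The flow of a lifted vector field preserves the exceptional locus. So the field is tangent to each component of $E$, and $I$ is stable under invariant vector fields.

Let $u$ be a chart at $m\in B^\circ$. The ideal $u^*I\subseteq\C\{V\}^K$ is stable under all $K$-invariant vector fields. Modulo terms of order $>k$, it is therefore stable under the Lie algebra of $\Gamma_B$, and hence under this connected group. By Krull's intersection theorem, $u^*I$ does not depend on the chart at $m$, and is generated by a homogeneous ideal $I_B$. This ideal is stable under the constant vector fields in $V^K$, hence under translation by $V^K$. The charts $u(v+\cdot)$, with $v\in V^K$ small, now show that it is locally constant in $m$. It is thus independent of $m\in B^\circ$. Smoothness and crepancy of $Y_B$ hold near $F_B$, and so everywhere by homogeneity.

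Let $\mathfrak n\subset\C[V]^K$ be the ideal of the origin. The subscheme of $Y_B$ defined by $\mathfrak n^2$ contains all tangent vectors at points of $F_B$. It is closed in the projectivization of $I_B/\mathfrak n^2I_B$ over $\C[V]^K/\mathfrak n^2$. This ring and this module are graded and finite-dimensional, so equivariant automorphisms of $(V,0)$ act on them algebraically, through their $k$-jets for $k$ large. This gives the actions, and gives the displayed maps as bijections.

It remains to check that they are algebraic. Choose a $K$-stable Zariski neighbourhood $U$ of $m$ and an equivariant \'etale map $e\colon U\to V$. The germs $(e-e(b))^{-1}$ define an algebraic section of $P_B^\circ$ over $B^\circ\cap U$. Near $B^\circ\cap U$, the maps $\bar X\leftarrow U/K\to V/K$ are \'etale and pull $I$ and $I_B$ back to the same ideal. The resulting algebraic isomorphism between the pull-backs of $X$ and $Y_B$ induces our bijections in this trivialization.
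\end{proof}

\section{Distinguished cycles and multiplicative decompositions}

\subsection{The condition $(\star)$}
O'Sullivan \cite{OS} showed that the \emph{symmetrically distinguished} cycles on an abelian variety form a subalgebra of $\CH^*$ which maps isomorphically onto $\overline{\CH}{}^*$, and that they are stable under pull-back and push-forward by homomorphisms.

Following \cite{FV}, a \emph{marking} of a smooth projective variety $X$ is an isomorphism of $\h(X)$ with a summand of a motive $\bigoplus\h(A_i)(n_i)$, where the $A_i$ are abelian varieties and the summand is cut out by a matrix of symmetrically distinguished cycles. A cycle on a product of marked varieties is \emph{distinguished} if the markings carry it to symmetrically distinguished cycles. A marking satisfies $(\star)$ if the small diagonal $\delta_X\subset X^3$ and the Chern classes of $X$ are distinguished.

A Chow--K\"unneth decomposition $\h(X)=\bigoplus\h^k(X)$, with projectors $\pi^k_X$, is \emph{self-dual} if ${}^t\pi^k_X=\pi_X^{2\dim X-k}$. It is \emph{multiplicative} if $\pi^k_X\circ\delta_X\circ(\pi^i_X\otimes\pi^j_X)=0$ for $k\neq i+j$ \cite{SV}. The elements of $\CH^i(X)_{(s)}=\CH^i(\h^{2i-s}(X))$ have \emph{grade} $s$.

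\begin{theorem}[Fu--Vial {\cite[\S3, Propositions 4.1 and 6.1]{FV}}]\label{t:FV}
The condition $(\star)$ is stable under products. If $X$ satisfies it, the distinguished cycles form a subalgebra mapping isomorphically onto $\overline{\CH}{}^*(X)$, and $X$ has a self-dual multiplicative Chow--K\"unneth decomposition for which they have grade $0$. Between varieties satisfying $(\star)$, the distinguished correspondences are those which the markings turn into matrices of symmetrically distinguished cycles. They are stable under composition, transposition and exterior product.
\end{theorem}

For self-dual multiplicative decompositions, the correspondences of grade $0$ have the same stability properties. They are the correspondences that commute with the projectors, up to the shift given by their degree \cite[\S8]{SV}.

\begin{definition}\label{d:pair}
Let $M$ be projective. The pair $(M,G)$ \emph{satisfies $(\star)$} if the members of $\BB$ have markings satisfying $(\star)$ for which the following cycles are distinguished: the Chern classes of the $N_{B,\rho}$, and the graphs of the maps $g\colon B'\to B$, for $g\in G$ with $gB'\subseteq B$.

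The pair \emph{has a multiplicative Chow--K\"unneth decomposition} if the members of $\BB$ have self-dual multiplicative Chow--K\"unneth decompositions for which the same cycles have grade $0$.
\end{definition}

\subsection{A criterion for $R^*(X)$}
We shall use two standard facts.
\begin{enumerate}
\item[(F1)] A Chow motive over $\C$ whose Chow groups are finite-dimensional is a sum of Lefschetz motives \cite{Ki2}.
\item[(F2)] A morphism between motives of abelian type which is surjective (resp.\ bijective) on cohomology is split surjective (resp.\ invertible). Indeed, homological and numerical equivalence agree for these motives, numerical motives are semisimple, and numerically trivial endomorphisms are nilpotent \cite{Ki1}.
\end{enumerate}

\begin{proposition}\label{p:R}
Let $X$ satisfy $(\star)$, with $n=\dim X\ge2$.
\begin{enumerate}[(a)]
\item $R^*(X)$ injects into $\overline{\CH}{}^*(X)$ if and only if $H^k(X,\QQ)$ is spanned by algebraic classes for all $k\ne n$.
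\item If $\CH^n(X)_{(s)}=0$ for $0<s<n$, then $\dim R^n(X)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ be a distinguished ample class. By (F2), we have isomorphisms
\begin{equation}\label{e:HL}
L^{n-k}\colon\h^k(X)\xrightarrow{\ \sim\ }\h^{2n-k}(X)(n-k)\qquad(k\le n).
\end{equation}
The ``if'' part of (a) is \cite[Proposition 2.10]{LV}. Conversely, for $k<n$, \eqref{e:HL} embeds $\CH^*(\h^k(X))$ in $R^*(X)$. If the latter is finite-dimensional, then $\h^k(X)$ and $\h^{2n-k}(X)$ are sums of Lefschetz motives by (F1).

Taking Chow groups in \eqref{e:HL} gives
\begin{equation}\label{e:grades}
\CH^i(X)_{(s)}=0\quad(s>i),\qquad \CH^i(X)_{(i)}\cong\CH^n(X)_{(i)}.
\end{equation}
Under the hypothesis of (b), cycles of codimension $0<i<n$ therefore have only components of grade $<i$. So elements of $R^n(X)$ have only components of grade $<n$, and hence lie in $\CH^n(X)_{(0)}\cong\QQ$.
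\end{proof}

\section{The fibres of $X\to\bar X$}\label{s:fibres}

\subsection{Crepant resolutions}

\begin{proposition}\label{p:crep}
Projective crepant resolutions are admissible.
\end{proposition}

Let $K\subset\GL(V)$ be finite, and let $Y\to V/K$ be a projective crepant resolution with central fibre $F$. By Lemmas \ref{l:A1} and \ref{l:model}, the scalar action of $\Gm$ lifts to $Y$. The fixed locus $Y^{\Gm}$ is smooth and projective. For the sake of an induction we allow one more symmetry.

\begin{lemma}\label{l:window}
Let $\gamma\in\GL(V)$ have finite order, normalize $K$, and lift to $Y$. Then $Y^{\Gm}\cap Y^\gamma$ and $F^\gamma$ have finite-dimensional Chow groups.
\end{lemma}
\begin{proof}
The points of $F$ are those that have a limit as $t\to\infty$. By \cite{BB}, applied to the smooth variety $Y^\gamma$, the set $F^\gamma$ is stratified by affine bundles over the components of $Y^{\Gm}\cap Y^\gamma$. So the first assertion implies the second.

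We argue by induction on $\dim V$, the case $V=0$ being trivial. Choose the ideal $I$ to be $\gamma$-invariant, and put $D=\langle\gamma\rangle\times\Gm$. Write $K_0^D$ for equivariant $K$-theory with complex coefficients. When a diagonalizable group $D'$ acts properly on a smooth variety $W$ with a geometric quotient, localization and Riemann--Roch give \cite[\S2]{EG2}
\begin{equation}\label{e:RR}
K_0^{D'}(W)\cong\bigoplus_{\delta\in D'}\CH_*(W^\delta/D')\otimes\C .
\end{equation}

\emph{Step 1: $K_0^D(Y\smallsetminus F)$ is finite-dimensional.}
Let $\delta$ be one of the finitely many elements of $D$ with a fixed point in $W=Y\smallsetminus F$, viewed in $\GL(V)$. Each point of $W^\delta$ lies over a non-zero vector fixed by some $\delta'\in\delta K$. For a stratum $B^\circ$ of $(V,K)$, the set $L$ of non-zero $\delta'$-fixed vectors in $B^\circ$ is open in a vector space.

Suppose $L\neq\emptyset$. Then $\delta'$ normalizes $K_B$, and preserves the $K_B$-stable decomposition $V=B\oplus V'$. Using translations as charts in Lemma \ref{l:model}, we see that $\delta'$ preserves $I_B$, and that $Y_B=B\times Y'$ for a crepant resolution $Y'\to V'/K_B$. If $F'$ is the central fibre of $Y'$, then
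\[Y^\delta\times_{V/K}L\cong L\times(F')^{\delta'}.\]
Since $\dim V'<\dim V$, this has finite-dimensional Chow groups. For fixed $\delta'$, these sets stratify $W^\delta\times_{V/K}V^{\delta'}$. The latter schemes are finite over $W^\delta$ and together cover it. Hence $\CH_*(W^\delta)$ is finite-dimensional.

This group is the cokernel of a nilpotent first Chern class operator on $\CH_*(W^\delta/\Gm)$. So $\CH_*(W^\delta/\Gm)$ and its quotient $\CH_*(W^\delta/D)$ are finite-dimensional too. Now apply \eqref{e:RR}.

\emph{Step 2: crossing the fixed components.}
Embed $Y$ equivariantly in $V/K\times\PP^N$. Each component of $Y^{\Gm}$ lies in a projectivized weight space of $\C^{N+1}$. Let $Z_1,\dots,Z_r$ be the $\gamma$-orbits of components, ordered by non-increasing weight. Let $Z_i^+$ (resp.\ $Z_i^-$) be the set of points whose limit as $t\to0$ (resp.\ $t\to\infty$) lies in $Z_i$. The unions $\bigcup_{j\le i}Z_j^+$ and $\bigcup_{j\ge i}Z_j^-$ are closed, and $Z_i^+\cap Z_j^-=\emptyset$ for $i<j$. Thus $Z_i^+$ and $Z_i^-$ are closed in the open set
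\[U_i=Y\smallsetminus\Bigl(\bigcup_{j<i}Z_j^+\cup\bigcup_{j>i}Z_j^-\Bigr).\]
Moreover $U_1\smallsetminus Z_1^-=Y\smallsetminus F$ and $U_i\smallsetminus Z_i^+=U_{i+1}\smallsetminus Z_{i+1}^-$.

Fix $i$ and drop it from the notation. Put $\Lambda=K_0^{\langle\gamma\rangle}(Z)$. We claim that if $K_0^D(U\smallsetminus Z^-)$ is finite-dimensional, then so are $\Lambda$ and $K_0^D(U\smallsetminus Z^+)$.

Let $N^+$ and $N^-$ be the parts of $T_Y|_Z$ of positive and negative weight. Let $\eta^\pm$ be the sum of the absolute values of the weights of $N^\pm$. The graded invertible module $\omega_{V/K}$ is generated by a polynomial form of positive weight. By crepancy this form trivializes $\omega_Y$, and so
\[\eta^+>\eta^-.\]
The fibrations $Z^\pm\to Z$ are towers of torsors under equivariant vector bundles, so $K_0^D(Z^\pm)=K_0^D(Z)=\Lambda[t,t^{-1}]$. Pushing forward from $Z^\mp$ to $U$ and then restricting to $Z$ is multiplication by $e^\pm=\lambda_{-1}((N^\pm)^\vee)$. The two extreme coefficients of this Laurent polynomial are units, and their degrees differ by $\eta^\pm$.

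Let $\mathcal W\subseteq K_0^D(U)$ consist of the classes whose restriction to $Z$ lies in $\bigoplus_{0\le j<\eta^+}\Lambda t^j$. No non-zero multiple of $e^+$ lies in this range. By the localization sequence, $\mathcal W$ therefore injects into $K_0^D(U\smallsetminus Z^-)$. Division with remainder by $e^-$ shows that $\mathcal W$ surjects onto $K_0^D(U\smallsetminus Z^+)$. Finally, since $\eta^-<\eta^+$, push-forward from $Z^+$ embeds $\Lambda t^a$ in $\mathcal W$ for a suitable $a$. This proves the claim.

By Step 1 and induction on $i$, every $K_0^{\langle\gamma\rangle}(Z_i)$ is finite-dimensional. By \eqref{e:RR} it contains $\CH_*(Z_i^\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crep}]
Condition (A1) is Lemma \ref{l:A1}. Apply Lemma \ref{l:window} to $Y_B$, with $\gamma=1$. By (F1), the components of $Y_B^{\Gm}$ have the K\"unneth property. The fibre $F_B$ is stratified by affine bundles over them, whence (A2).
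\end{proof}

\subsection{Other resolutions}

\begin{proposition}\label{p:exist}
If all stabilizers are abelian, then (A1) implies (A2). Every quotient $M/G$ has an admissible resolution.
\end{proposition}
\begin{proof}
If $K_B$ is abelian, it commutes with a maximal torus of $\GL(V_B)$, and this torus preserves $I_B$. So $Y_B$ is toric and $F_B$ is a finite union of torus orbits. This gives the first assertion.

In general, let $\tilde M\to M$ be obtained by blowing up the strict transforms of the proper members of $\BB$, in order of increasing dimension. Each centre is a $G$-stable disjoint union of components of fixed loci, and $G$ acts on $\tilde M$ with abelian stabilizers \cite{BG}. Let $X\to\tilde M/G$ be a functorial resolution. Local vector fields lift to it \cite[\S4]{GKK}, so it is admissible. Invariant vector fields are tangent to the centres and so lift to $\tilde M$. Hence $X\to M/G$ satisfies (A1).

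Fix $m\in M$. We claim that at each stage of the blow-up, every stratum meets the fibre over $m$ in a scheme with the K\"unneth property. This is clear for $M$. After one more blow-up, the fixed locus of a subgroup $K$ in the fibre is stratified by pieces of the previous stage and by projective bundles over such pieces, coming from the eigenbundles of $K$ in the normal bundle of the centre. The new pieces are open in these fixed loci, which proves the claim.

By Lemma \ref{l:model}, $X\times_{\tilde M/G}\tilde M_m$ is stratified by bundles over these pieces, with fibre $F_{\tilde B}$ and structure group $\Gamma_{\tilde B}$. It therefore has the K\"unneth property. So does its image, which is the fibre of $X\to M/G$ over the image of $m$.
\end{proof}

\section{The motive of $X$}\label{s:motive}

From now on $M$ is projective. The purpose of this section is to prove:

\begin{theorem}\label{t:main}
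Let $X\to M/G$ be an admissible resolution, for instance a projective crepant resolution.
\begin{enumerate}[(a)]
\item If $(M,G)$ satisfies $(\star)$, then $X$ has a marking satisfying $(\star)$.
\item If $(M,G)$ has a multiplicative Chow--K\"unneth decomposition, then $X$ has a self-dual multiplicative Chow--K\"unneth decomposition for which its Chern classes have grade $0$.
\end{enumerate}
\end{theorem}

\subsection{Natural schemes}
A \emph{local symmetry} is a $G$-equivariant biholomorphism $\phi\colon U\to U'$ between $G$-stable analytic open subsets of $M$ which keeps every point in its stratum $B^\circ$. It acts on charts by composition. If $u$ and $u'$ are charts at points of $B^\circ$, then $u'u^{-1}$, extended equivariantly to a small neighbourhood of an orbit, is a local symmetry. So local symmetries act transitively on $P_B^\circ$.

\begin{definition}
A \emph{natural scheme} is a reduced $\bar X$-scheme $W$ of finite type, together with a biholomorphic lift $\phi_W\colon W|_{U/G}\to W|_{U'/G}$ of each local symmetry, subject to the following condition. For every $B\in\BB$ there are a $\Gamma_B$-scheme $W_B$ and an isomorphism of $B^\circ$-schemes
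\[W\times_{\bar X}B^\circ\cong P_B^\circ\times^{\Gamma_B}W_B\]
under which each $(\phi_W,\phi)$ is induced by the action of $\phi$ on $P_B^\circ$.

A morphism is \emph{natural} if it commutes with the lifts. A vector bundle is \emph{natural} if its total space and projection are natural and the lifts are linear. A closed subset is \emph{invariant} if the lifts preserve it, and a cycle is invariant if its components are.
\end{definition}

By transitivity, an invariant closed subset of $W$ corresponds over each $B^\circ$ to a $\Gamma_B$-stable closed subset of $W_B$. Since $\Gamma_B$ is connected, it is a finite union of closures of images of sets $P_B^\circ\times^{\Gamma_B}z$, with $z$ irreducible and $\Gamma_B$-stable. These closures are irreducible. They are invariant, because they are also closures in the analytic topology. Hence \emph{the irreducible components of an invariant closed subset are invariant}.

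Invariant closed subsets, fibre products along natural morphisms, and products with $\PP^1$ are again natural. We need three further examples.
\begin{itemize}
\item The variety $X$ and its tangent bundle are natural, by Lemma \ref{l:model}.
\item Each $B\in\BB$ is natural, and so are the maps $g\colon B'\to B$. Indeed, $B\times_{\bar X}B'^\circ$ is a disjoint union of graphs of such maps.
\item For a representation $Q$ of $\Gamma_B$, the bundle $\mathcal Q=P_B\times^{\Gamma_B}Q$ on $B$ is natural. Indeed, after identifying $V_B$ with $V_{B'}$ compatibly with $g$, composing charts with $g\colon B'\to B$ exhibits $g^*P_B$ as induced from $P_{B'}$ by a homomorphism $\Gamma_{B'}\to\Gamma_B$. This commutes with local symmetries. In particular, $T_B$ is natural.
\end{itemize}

\subsection{Natural cycles}
A \emph{symbol} on a natural scheme $W$ is a triple $\xi=(\pi,E,Z)$. Here $\pi\colon W'\to W$ is a proper natural morphism, $E$ is a natural vector bundle on $W'$, and $Z$ is an invariant cycle on the total space of $E$. Its class is
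\[[\xi]=\pi_*0_E^![Z]\in\CH_*(W).\]
These classes span a graded subspace $\NCH(W)$, which is preserved by proper natural push-forward. If $W$ is a finite union of invariant closed subsets $W_j$, then $\NCH(W)$ is spanned by the images of the $\NCH(W_j)$, since we may take $Z$ irreducible.

\begin{lemma}\label{l:prod}
Let $Y$ be $X$ or a member of $\BB$, and let $W_1,W_2\to Y$ be natural morphisms. The refined product $a\cdot_Yb=\Delta_Y^!(a\times b)$ maps $\NCH(W_1)\otimes\NCH(W_2)$ to $\NCH(W_1\times_YW_2)$. The Chern classes of $X$ lie in $\NCH(X)$.
\end{lemma}
\begin{proof}
Take symbols $(\pi_i,E_i,Z_i)$ with $Z_i$ irreducible. Let $C$ be the normal cone of the scheme-theoretic fibre product $Z_1\times_YZ_2$ in $Z_1\times Z_2$. It lies in the natural bundle $E_1\oplus E_2\oplus T_Y$ over $W_1'\times_YW_2'$. Its formation commutes with local analytic isomorphisms, so the cycle $[C]$ is invariant. Gysin maps commute with each other and with proper push-forward \cite[Chapter 6]{Fu}. Hence the product is the class of the symbol
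\begin{equation}\label{e:symbol}
(\pi_1\times\pi_2,\ E_1\oplus E_2\oplus T_Y,\ [C]).
\end{equation}
The class $c_i(X)$ is given by the invariant subvariety of linearly dependent tuples in $T_X^{\oplus(n-i+1)}$ \cite[\S14.4]{Fu}.
\end{proof}

\subsection{Key lemma}
Let $W\to B$ be a natural morphism, with $B\in\BB$, and put $\Gamma=\Gamma_B$. Then $W|_{B^\circ}=P^\circ_B\times^\Gamma W_0$, where $W_0$ is a fibre. Let $\partial W$ be the preimage of $B\smallsetminus B^\circ$. A symbol $\xi=(\pi,E,Z)$ on $W$ restricts to $\Gamma$-equivariant data on the fibre, and so defines a class
\[[\xi]_0=\pi_{0*}0^!_{E_0}[Z_0]\in\CH^\Gamma_*(W_0).\]

Recall that, in a given degree, $\CH_*^\Gamma(W_0)$ is the group of $\Gamma$-stable cycles on $W_0\times Q$, modulo the relations given by $\Gamma$-stable subvarieties of $W_0\times Q\times\PP^1$. Here $Q$ is any representation on which $\Gamma$ acts freely outside a subset of large codimension \cite{EG1}. A stable cycle $z$ on $W_0\times Q$ spreads to an invariant cycle $\bar z$ on $W\times_B\mathcal Q$, namely the closure of $P_B^\circ\times^\Gamma z$. The symbols $(\mathrm{id},\mathcal Q,\bar z)$ show that every equivariant class is of the form $[\xi]_0$.

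\begin{lemma}\label{l:key}
If $\sum_i[\xi_i]_0=0$, then $\sum_i[\xi_i]$ lies in the image of $\NCH(\partial W)$.
\end{lemma}
\begin{proof}
We begin with an observation. Let $Z$ be an invariant cycle on a natural scheme $T$ over $B$, and suppose that $Z_0=\sum n_j(H_j(0)-H_j(\infty))$ for $\Gamma$-stable subvarieties $H_j\subseteq T_0\times\PP^1$. Spread the $H_j$ to $T\times\PP^1$. The cycle
\[Z-\sum n_j\bigl(\bar H_j(0)-\bar H_j(\infty)\bigr)\]
is invariant, and it vanishes over $B^\circ$ because $P_B$ is locally trivial. Thus $Z$ is rationally equivalent to an invariant cycle on $\partial T$.

Now choose one large $Q$ for all the $\xi_i$, and let $\xi=(\pi,E,Z)$ be one of them. By homotopy invariance, $Z_0\times Q\subseteq E_0\times Q$ is equivariantly equivalent to the pull-back of a stable cycle $z$ on $W'_0\times Q$. Apply the observation on $T=E\oplus\mathcal Q$, and then apply $\pi_*0^!_{E\oplus\mathcal Q}$. We obtain
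\[[\xi]\equiv0^!_{\mathcal Q}[\pi_*\bar z]\quad\text{modulo the image of }\NCH(\partial W),\]
where $\pi_*\bar z$ is an invariant cycle on $W\times_B\mathcal Q$ whose fibre represents $[\xi]_0$. The sum of these fibres is equivariantly equivalent to zero. A second use of the observation, on $T=W\times_B\mathcal Q$, finishes the proof.
\end{proof}

\subsection{A decomposition of the diagonal}
A class on $B_1\times\dots\times B_k$, with $B_i\in\BB$, is \emph{tautological} if it is a linear combination of classes $(g_1,\dots,g_k)_*c$. Here $B\in\BB$, the $g_i\in G$ satisfy $g_iB\subseteq B_i$, and $c\in\CH^*(B)$ is a polynomial in the Chern classes of the $N_{B,\rho}$. A \emph{natural correspondence} from $X$ to $B$ is an element of the image of $\NCH(X\times_{\bar X}B)$ in $\CH_*(X\times B)$.

\begin{proposition}\label{p:taut}
Let $\gamma_i$ be natural correspondences from $X$ to $B_i$, for $1\le i\le k$. Let $\delta_k\colon X\to X^k$ be the diagonal and $c$ a polynomial in the Chern classes of $X$. Then $(\gamma_1\times\dots\times\gamma_k)_*\delta_{k*}c$ is tautological.
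\end{proposition}
\begin{proof}
This class is the push-forward of $c\cdot_X\gamma_1\cdot_X\ldots\cdot_X\gamma_k$. By Lemma \ref{l:prod} it comes from $\NCH(B_1\times_{\bar X}\dots\times_{\bar X}B_k)$. This fibre product is the union of the images of the natural closed embeddings $(g_1,\dots,g_k)\colon B\to\prod B_i$. So it suffices to show that $\NCH(B)$ consists of tautological classes.

Let $\xi$ be a symbol on $W=B$. Then $[\xi]_0\in\CH^*_\Gamma$ is represented by a stable cycle $z$ in a representation $Q$. The class of $(\mathrm{id},\mathcal Q,\bar z)$ is the image of $[\xi]_0$ under the characteristic map, hence a polynomial in the Chern classes of the $N_{B,\rho}$. By Lemma \ref{l:key}, it differs from $[\xi]$ by classes coming from $\NCH(B')$ with $B'\subsetneq B$. We conclude by induction on $\dim B$.
\end{proof}

\begin{proposition}\label{p:diag}
There are $B_1,\dots,B_r\in\BB$ and natural correspondences $\alpha_i,\beta_i$ from $X$ to $B_i$ such that
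\[\Delta_X=\sum_i{}^t\beta_i\circ\alpha_i\quad\text{in }\CH^n(X\times X).\]
\end{proposition}
\begin{proof}
For $B\in\BB$, put $W=X\times_{\bar X}X\times_{\bar X}B$. We show by induction on $\dim B$ that the image of $\NCH(W)$ in $\CH_*(X\times X)$ is spanned by such compositions. Taking $B=M$ then gives the result, since a multiple of $\Delta_X$ is the push-forward of an invariant subvariety of $W$.

Here $W_0=F_B\times F_B$. The exterior product
\[\CH_*^\Gamma(F_B)\otimes\CH_*^\Gamma(F_B)\to\CH_*^\Gamma(F_B\times F_B)\]
is onto modulo $\CH_\Gamma^{>0}$, by (A2) and \eqref{e:forget}. It is therefore onto, by the graded Nakayama lemma. Given a symbol $\xi$ on $W$, we can thus write $[\xi]_0=\sum_j[a_j]_0\times[b_j]_0$, with symbols $a_j,b_j$ on $X\times_{\bar X}B$.

Let $\xi_j$ be the symbol \eqref{e:symbol} for the product of $a_j$ and $b_j$ over $B$. Over $B^\circ$ the cycles involved are locally trivial fibrations, so there the cone is the whole pull-back of $T_B$ to their fibre product. Hence $[\xi_j]_0=[a_j]_0\times[b_j]_0$. On the other hand, $[\xi_j]$ pushes forward to ${}^t[b_j]\circ[a_j]$. By Lemma \ref{l:key}, $[\xi]-\sum_j[\xi_j]$ comes from $\NCH(\partial W)$. As $\partial W$ is the union of the $X\times_{\bar X}X\times_{\bar X}B'$ with $B'\subsetneq B$, the induction hypothesis applies.
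\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
In Proposition \ref{p:diag} we may take $\alpha_i$ and $\beta_i$ non-zero and homogeneous, of dimensions $\dim B_i+n_i$ and $n-n_i$. Since $\dim(X\times_{\bar X}B_i)\le n$, we have $0\le n_i\le n-\dim B_i$. We obtain morphisms
\[\h(X)\xrightarrow{\ (\alpha_i)\ }\bigoplus_i\h(B_i)(-n_i)\xrightarrow{\ ({}^t\beta_i)\ }\h(X)\]
whose composition is the identity. They identify $\h(X)$ with the image of the idempotent matrix $p$ with entries $\alpha_j\circ{}^t\beta_i=(\beta_i\times\alpha_j)_*\Delta_X$. These entries are tautological by Proposition \ref{p:taut}.

(a) Tautological classes are distinguished, by the hypothesis and Theorem \ref{t:FV}. So $p$ is distinguished, and composing $(\alpha_i)$ with the markings of the $B_i$ gives a marking of $X$. The classes $(\alpha_i\times\alpha_j\times\alpha_k)_*\delta_X$ and $\alpha_{i*}c_j(X)$ are tautological too. Hence the marking satisfies $(\star)$. For later use, note that every natural correspondence $\gamma$ is distinguished, because $(\alpha_i\times\mathrm{id})_*\gamma=(\alpha_i\times\gamma)_*\Delta_X$.

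(b) Tautological classes now have grade $0$, so $p$ commutes with the Chow--K\"unneth projectors. Therefore the correspondences
\[\pi_X^k=\sum_i{}^t\beta_i\circ\pi_{B_i}^{k-2n_i}\circ\alpha_i\qquad(0\le k\le2n)\]
form a Chow--K\"unneth decomposition. It is multiplicative because $(\beta_i\times\beta_j\times\alpha_l)_*\delta_X$ has grade $0$. The Chern classes have grade $0$ because the $\alpha_{i*}c_j(X)$ do. Finally, $\beta_j\circ{}^t\beta_i$ has grade $0$, so ${}^t\pi_X^k\circ\pi_X^l=0$ unless $k+l=2n$. Summing over $l$, and then over $k$, gives ${}^t\pi^k_X={}^t\pi^k_X\circ\pi_X^{2n-k}=\pi_X^{2n-k}$.\qed

\section{Applications}

\subsection{Quotients of abelian varieties}

\begin{theorem}\label{t:ab}
Let a finite group $G$ act on an abelian variety $A$ of dimension $n\ge2$. Every admissible resolution $X$ of $A/G$ satisfies $(\star)$, and assertions (i) and (ii) of Theorem 1 hold for it. If the resolution is crepant and $X$ is Calabi--Yau, then (iii) holds as well.
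\end{theorem}

Together with Propositions \ref{p:crep} and \ref{p:exist}, this gives Theorem 1.

\begin{proof}[Proof of $(\star)$, (i) and (ii)]
We may assume that the action is faithful. Write $g(x)=g_0(x)+t_g$, with $g_0$ a homomorphism, and choose $a\in A$ with $|G|a=\sum_ht_h$. Summing the relations $t_{gh}=g_0(t_h)+t_g$ over $h$ gives $|G|(g(a)-a)=0$. Taking $a$ as the origin, we may thus assume that $|G|t_g=0$ for all $g$.

Each component of $A^K$ is then a component of the algebraic subgroup of points $x$ such that $|G|x$ is fixed by $g_0$ for all $g\in K$. So each $B\in\BB$ is a torsion translate of an abelian subvariety, and we mark it by choosing a torsion point as origin. The maps $g\colon B'\to B$ become homomorphisms followed by torsion translations. Such translations act trivially on rational Chow groups, so the graphs are distinguished. The bundles $N_{B,\rho}$ are trivial. Hence $(A,G)$ satisfies $(\star)$. Now apply Theorem \ref{t:main}, Theorem \ref{t:FV} and Proposition \ref{p:R}(a).
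\end{proof}

\begin{remark}[Schreieder varieties]
Let $C$ be the curve $y^2=x^{3^c}+1$, and let $G$ be any subgroup of $(\mu_{3^c})^n$, acting on $C^n$. The members of $\BB$ are products of copies of $C$ and of fixed points, and each $N_{B,\rho}$ is $T_B$ or trivial. By \cite[Proposition 3.3]{LV}, $C$ has a marking satisfying $(\star)$ for which the fixed points and the graphs of the elements of $\mu_{3^c}$ are distinguished. So $(C^n,G)$ satisfies $(\star)$, and so does every projective resolution of $C^n/G$ satisfying (A1).

Schreieder's models arise by repeatedly blowing up fixed loci of elements of $G$ and dividing by subgroups of $G$. Invariant vector fields pass through both operations, so these models satisfy (A1). Their cohomology is algebraic outside the middle degree \cite{Sch}, so Proposition \ref{p:R}(a) applies to them as well.
\end{remark}

\subsection{Zero-cycles on Calabi--Yau resolutions}
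Let $X\to A/G$ be crepant, with $X$ Calabi--Yau. Put $H=H^1(A,\C)$ and $V=H^{1,0}(A)$, and let $\NS\subseteq\bigwedge^2H$ be the complex span of the divisor classes. Since $H^{s,0}(X)=(\bigwedge^sV)^G$, the group $G$ acts on $V$ with determinant $1$, and $(\bigwedge^sV)^G=0$ for $0<s<n$. As in \cite{Vi2}, we obtain the vanishing of zero-cycles from a statement about divisor classes.

\begin{proposition}\label{p:coniveau}
For $0<s<n$, we have $H^s(A,\C)^G\subseteq\NS\cdot H^{s-2}(A,\C)$.
\end{proposition}
\begin{proof}
Since $H^G=0$, we may assume $n\ge3$.

\emph{Step 1: reduction to invariants.}
Let $\rho$ be an irreducible representation of $G$ occurring in $H$. We use that $(\bigwedge^2V)^G=0$. If $\rho$ is not self-dual, its isotypic component lies in $V$ or in $\bar V$; so these components together form a Hodge structure of CM type. If $\rho$ is self-dual, it occurs once in $V$, and its isotypic component is $\rho\otimes\C^2$.

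Write $H=H'\oplus H''$, where $H''$ comes from the simple factors of $A$ of CM type and $H'$ from the others. Then $H'$ is a sum of components $\rho\otimes\C^2$, on each of which the Hodge group acts through $\mathrm{SL}(\C^2)$. So $\operatorname{Sym}^2\rho\otimes\bigwedge^2\C^2\subseteq\NS$. The quotient of $\bigwedge^*(\rho\otimes\C^2)$ by the ideal of these classes is $\bigoplus_k\bigwedge^k\rho\otimes\operatorname{Sym}^k\C^2$. On $H''$ the Hodge group acts through a torus. Its weight spaces $H_\chi$ are $G$-stable, and $H_\chi\wedge H_{-\chi}\subseteq\NS$.

It follows that $\bigwedge^sH/\NS\cdot\bigwedge^{s-2}H$ is a quotient of a direct sum of $G$-modules $\bigwedge^sW$, where
\[W=(H'\cap V)\oplus\bigoplus_{\chi\in\Phi}H_\chi\]
and $\Phi$ contains one weight from each pair $\pm\chi$. Fix such a $W$. We must show that $(\bigwedge^sW)^G=0$. We have $H=W\oplus\bar W$ and $\NS\cap\bigwedge^2W=0$. Since $(\bigwedge^2H)^G\subseteq\NS$ by the Lefschetz $(1,1)$ theorem, we already know that $(\bigwedge^2W)^G=0$.

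\emph{Step 2: junior elements.}
Call $g\in G$ \emph{junior} if its eigenvalues $\neq1$ on $V$ are $e^{2\pi ia_1},\dots,e^{2\pi ia_d}$, with $0<a_j<1$ and $\sum a_j=1$. The inertia group of a crepant exceptional divisor is generated by a junior element \cite{IR}. As $X$ is simply connected, purity of the branch locus shows that the junior elements generate $G$.

For $g$ junior, $(1-g)H$ is the first cohomology of an abelian variety $A_g$ of dimension $d$. The eigenvalues of $g$ on $W_g=(1-g)W$ are $e^{2\pi i\epsilon_ja_j}$, for some signs $\epsilon_j$. We claim that
\begin{equation}\label{e:junior}
\textstyle(\bigwedge^jW_g)^g=0\qquad(0<j<d).
\end{equation}
Equivalently, no non-empty proper subsum of $\sum\epsilon_ja_j$ vanishes. This is clear if $d=2$, or if all signs agree.

Let $d\ge3$. No two of the $a_j$ add up to $1$. By rationality, those with exact denominator $u>2$ consist of copies of a single CM type of $\QQ(\zeta_u)$. The possible types with sum at most $1$ are few (see \cite[\S3]{Ga}). They are:
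\begin{enumerate}[(a)]
\item $\frac12$;
\item $\frac16,\ \frac13,\ \frac23,\ \frac56,\ \frac1{12}(1,7)$, induced from $\QQ(\sqrt{-3})$;
\item $\frac14,\ \frac34,\ \frac18(1,5),\ \frac1{12}(1,5)$, induced from $\QQ(\sqrt{-1})$;
\item $\frac18(1,3)$, induced from $\QQ(\sqrt{-2})$;
\item $\frac17(1,2,4),\ \frac1{15}(1,2,4,8),\ \frac1{16}(1,3,5,7),\ \frac1{20}(1,3,7,9),\ \frac1{24}(1,5,7,11)$;
\item types with sum $\frac25,\frac35,\frac45,\frac67,\frac79,\frac89,\frac9{14},\frac{13}{14},\frac{14}{15},\frac{13}{18}$ or $\frac{17}{18}$.
\end{enumerate}
A type in (e) occurs alone. Its numerators are distinct powers of $2$, or four distinct odd numbers, and the claim follows.

A type in (f) can only occur in the combination $\frac15(1,2),\frac1{10}(1,3)$. Then $A_g$ is isogenous to the square of the simple surface with CM by $\QQ(\zeta_5)$. The four possibilities for $W_g$ are Galois conjugates of $(1-g)V$, for which the claim holds.

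Otherwise only (a)--(d) occur. Each of these families contributes to $A_g$, up to isogeny, a power of one elliptic curve, so $\epsilon_j$ is constant on each family. The total of the $a_j$ in (b) lies in $\frac16\ZZ$, the total in (c) lies in $\frac14\ZZ$, and the other two lie in $\frac12\ZZ$. Since they add up to $1$, all four lie in $\frac12\ZZ$. So either one family occurs, or two occur, each with total $\frac12$. In the second case, the subsums strictly between $0$ and $\frac12$ lie respectively in
\[\emptyset,\qquad\{\tfrac16,\tfrac13\},\qquad\{\tfrac1{12},\tfrac14,\tfrac5{12}\},\qquad\{\tfrac18,\tfrac38\}.\]
These sets are disjoint, which proves \eqref{e:junior}.

\emph{Step 3: passage to a Lie algebra.}
We have $W=W_g\oplus W^g$. By \eqref{e:junior}, $(\bigwedge^*W)^G$ is killed by the Lie algebra $\mathfrak g\subseteq\mathfrak{sl}(W)$ generated by the $\mathfrak{sl}(W_g)$, for $g$ junior.

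Let $W_1$ be a $\mathfrak g$-submodule, and let $W_2$ be its orthogonal complement for a $G$-invariant Hermitian form. Each $W_g$ lies in $W_1$ or in $W_2$, and $g$ acts trivially on the other one. The $W_g$ span $W$, so each $W_i\oplus\bar W_i$ is a sum of spaces $(1-g)H$, and hence is a Hodge substructure. Each junior element has determinant $1$ on its $(1,0)$-part. This gives an invariant holomorphic form of degree $\dim W_1$, so $W_1$ is $0$ or $W$.

Thus $\mathfrak g$ acts irreducibly, and it contains a nilpotent endomorphism of rank one. Such a subalgebra is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$ \cite[Theorem 1.4]{Ka}. In the second case each $W_g$ is self-dual under $\mathfrak{sl}(W_g)$, so it has dimension $2$, and $W^g$ is a non-zero symplectic subspace. As $g$ normalizes $\mathfrak g$, it multiplies the symplectic form by a scalar, and restricting to $W^g$ shows that this scalar is $1$. This contradicts $(\bigwedge^2W)^G=0$. Hence $\mathfrak g=\mathfrak{sl}(W)$, which has no invariants in $\bigwedge^sW$ for $0<s<n$.
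\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ab}, part (iii)]
As $H^1(X)=0$, all divisors are distinguished. The assertion on divisors and Chern classes therefore follows from $(\star)$.

Let $0<s<n$. By Proposition \ref{p:coniveau} and (F2), $\h^s(A)^G$ is a summand of a sum of copies of $\h^{s-2}(A)(-1)$. The latter motive has no cycles of codimension $s$, by \eqref{e:grades}. Using \eqref{e:HL} with a $G$-invariant polarization, we get
\[\CH^n(A)^G_{(s)}\cong\CH^s(A)^G_{(s)}=0.\]
The graph of $A\dashrightarrow X$ is the transpose of a natural correspondence. It is thus distinguished, and respects the grades. It induces a $G$-invariant surjection $\CH^n(A)\to\CH^n(X)$. So $\CH^n(X)_{(s)}=0$, and Proposition \ref{p:R}(b) applies.
\end{proof}

\begin{remark}
The proof shows that all zero-cycles of degree $0$ on $X$ come from $\CH^n(A)_{(n)}$. As in \cite[\S5.1]{LV}, it follows from \cite[Example 4.40]{Vo1} that any two of them satisfy Voisin's conjectural relation $a\times a'=(-1)^na'\times a$.
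\end{remark}

\subsection{A flop}
Let $C$ be the Klein quartic $x^3y+y^3z+z^3x=0$. Let $G\cong\ZZ_7$ be generated by $\sigma=\operatorname{diag}(\zeta,\zeta^4,\zeta^2)$, with $\zeta$ a primitive seventh root of unity. We embed $C$ equivariantly in $J=\operatorname{Pic}^1(C)$. We shall use K.~Kimura's theorem that the Ceresa cycle $[C]-[-1]^*[C]$ has infinite order modulo algebraic equivalence (\cite{KK}; see also \cite[Remark 4.13]{Ot}).

\begin{theorem}\label{t:flop}
There are a Calabi--Yau crepant resolution $X\to J/G$ and a smooth projective threefold $X^+$, obtained from $X$ by flopping one $(-1,-1)$-curve, with the following property. Some linear combination $z$ of products of two divisors on $X^+$ is homologically trivial, but has infinite order modulo algebraic equivalence. Consequently $\CH^*(X^+)\to\overline{\CH}{}^*(X^+)$ has no multiplicative section, and $X^+$ has no multiplicative Chow--K\"unneth decomposition.
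\end{theorem}
\begin{proof}
\emph{Step 1: the curve.}
The fixed points of $\sigma$ on $C$ are the coordinate points $p_1,p_2,p_3$, and $C/G\cong\PP^1$. At each $p_j$, the three eigenforms in $H^0(K_C)$ vanish to orders $0,1,3$. Their integrals are local coordinates $u_1,u_2,u_4$ on $J$, which vanish on $C$ to orders $1,2,4$. So a generator of $G$ acts on them with weights $1,2,4$, and the seven singular points of $J/G$ have type $\frac17(1,2,4)$.

Let $X'\to J/G$ be the crepant weighted blow-up with weights $\frac17(1,2,4)$ in these coordinates, at the images of $p_1,p_2,p_3$. Denote its exceptional divisors by $E_1,E_2,E_3$. Star subdivision at the remaining lattice points of the seven junior simplices gives a projective crepant resolution $X\to X'$, which is an isomorphism over the smooth locus. The variety $X$ is a Calabi--Yau threefold (cf.\ \cite{OgS}).

The open torus orbit in $E_j$ has a smooth neighbourhood with coordinates $u_1^7$, $u_2/u_1^2$, $u_4/u_1^4$. Hence $C/G$ lifts to a smooth rational curve $\ell$ in the smooth locus of $X'$, with $E_j\cdot\ell=1$.

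\emph{Step 2: the flop.}
The theta divisors $\Theta_i=\{x+y-p_i:x,y\in C\}$ are $G$-stable and contain $C$. By Riemann--Roch,
\[\Theta_i\cap\Theta_j=C\cup(K_C-p_i-p_j-C)\qquad(i\neq j).\]
No non-zero translation preserves $C$, so $C$ is the only curve in $\Theta_1\cap\Theta_2\cap\Theta_3$.

Let $L$ be the pull-back of $7(\Theta_1/G)$ to $X'$, so that $L\cdot\ell=\Theta_1\cdot C=3$. Let $D_i$ be the strict transform of $\Theta_i/G$. Numerically,
\[7D_i\equiv L-\sum_jm_{ij}E_j,\]
where $m_{ij}$ is the $(1,2,4)$-weighted order at $p_j$ of an equation of $\Theta_i$. This equation vanishes on $C$, so it does not contain the monomial $u_1$. Thus $m_{ij}\ge2$.

It follows that the integer $D_i\cdot\ell$ is negative. The divisors $\Theta_1$ and $\Theta_2$ are transverse at a general point $x\in C$, because their tangent planes correspond to the lines joining $x$ to $p_1$ and to $p_2$. So $\OO_\ell(-D_1)\oplus\OO_\ell(-D_2)$ injects into the conormal bundle of $\ell$, which has degree $2$. The normal bundle is therefore $\OO(-1)^{\oplus2}$.

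Put $N=L-\sum E_j$. Then $N\cdot\ell=0$, and $N$ is positive on the curves contracted in $J/G$. For each $i$ we have
\[2N\equiv L+7D_i+\sum_j(m_{ij}-2)E_j.\]
So $N$ is big. It is also positive on every non-contracted curve other than $\ell$, since such a curve is not contained in all three $D_i$. By the base-point-free theorem, a multiple of $N$ defines a birational morphism contracting exactly $\ell$. The flop of $\ell$ is projective, because the strict transform of $D_1$ is relatively ample. Resolving the singularities, which are disjoint from $\ell$, in the same way as before gives the projective flop $X^+$ of $\ell\subset X$.

\emph{Step 3: the cycle.}
Let $X\xleftarrow{p}\tilde X\xrightarrow{q}X^+$ be the common blow-up, with exceptional divisor $S$. For a divisor $D$ on $X$, with strict transform $D^+$, we have $q^*D^+=p^*D+(D\cdot\ell)S$. Therefore
\[p_*q^*(D^+\cdot D'^+)=D\cdot D'-(D\cdot\ell)(D'\cdot\ell)[\ell].\]
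Take for $D$ and $D'$ the pull-backs of $L$ and $E_1$. Their product is zero, since $E_1$ maps to a point of $J/G$, so the right-hand side is $-3[\ell]$. Thus the image under $p_*q^*$ of the quadratic polynomials in divisors contains $[\ell]$, and hence all products $D\cdot D'$ as well.

By hard Lefschetz and $h^{2,0}(X)=0$, some combination $c$ of products $D\cdot D'$ is homologous to $\ell$. Choose a quadratic polynomial $z$ in divisors on $X^+$ with $p_*q^*z=[\ell]-c$. On $H^4$, the map $p_*q^*$ is dual to the isomorphism $H^2(X)\cong H^2(X^+)$. So $z$ is homologically trivial.

Suppose that a non-zero multiple of $z$ is algebraically trivial. The same then holds for $[\ell]-c$. Restrict to $(J\smallsetminus J^G)/G$ and pull back to $J\smallsetminus J^G$. Since $J^G$ is finite, $[C]$ is then algebraically equivalent, with rational coefficients, to a polynomial in divisors on $J$. Divisors are invariant under $[-1]^*$ modulo algebraic equivalence, so this contradicts Kimura's theorem.

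Finally, $\CH^1(X^+)=\overline{\CH}{}^1(X^+)$. The image of a multiplicative section would therefore contain $z$, which is impossible. For a multiplicative Chow--K\"unneth decomposition, $z$ would lie in $\CH^2(\h^4(X^+))$. But $\h(X^+)$ is a summand of $\h(\tilde X)$, which is of abelian type by Theorem \ref{t:ab}. Since $H^4(X^+)$ is algebraic, (F2) shows that $\h^4(X^+)$ is a sum of Lefschetz motives. This would again force $z=0$.
\end{proof}

\end{document}
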